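\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ds}{\,d\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\tilde h}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\sd}{\mathbin\triangle}

\title{Uniqueness and Lipschitz stability\\ for Bray's conformal flow of metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.}
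We prove Bray's conjecture that the conformal flow of metrics from his
proof of the Riemannian Penrose inequality is unique. The result holds in
dimensions $3\leq n\leq7$, through all jumps of the horizon, and with no
assumption on the scalar curvature. The conformal factor and the arrival
time of the horizon depend Lipschitz continuously on the initial metric.
The full family of Bray's discrete approximations converges with error
$O(\eps)$ in the time step. As a consequence, the conformal factor is
$C^{1,1}$ outside the initial horizon, which is optimal.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}
53E99, 53C21, 49Q20, 35R35, 83C57.

\medskip
\noindent\textbf{Keywords.}
Conformal flow, Penrose inequality, minimal area enclosures, uniqueness,
calibrations, comparison principles.
\par}

\section{Introduction}

The Riemannian Penrose inequality was proved in dimension three by Huisken
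and Ilmanen \cite{HI} for a connected horizon and by Bray \cite{Bray} in
general. Bray's proof, extended to dimensions less than eight by Bray and
Lee \cite{BL}, deforms the metric by a conformal flow along which the
horizon keeps its area and the mass does not increase. The flow is
constructed as a subsequential limit of a time discretization. In the
closing section of \cite{Bray} it is conjectured to be unique. We prove
this conjecture.

Let $N$ be a connected manifold without boundary, of dimension
$3\leq n\leq7$, and let $O\subset N$ be the closure of a nonempty
relatively compact open set with smooth boundary. We call a smooth metric
$g$ \emph{admissible} if it has two properties. First, outside a compact
set $N$ is diffeomorphic to the exterior of a Euclidean ball, where
$\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\gamma-k})$ for $k\leq2$ and some
$\gamma>0$. Second, $\partial O$ has mean curvature $H\leq0$ with respect
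to the normal pointing out of $O$. An asymptotically flat exterior region
with minimal boundary takes this form once the boundary is filled in. The
choice of filling plays no role.

An \emph{enclosure} is a set $E\supset O$ of finite volume and finite
perimeter. For a positive continuous weight $a$, write
\[
 P_a(E)=\int_{\partial^*E}a\ds,\qquad P=P_1,\qquad q=\frac{2(n-1)}{n-2}.
\]
Thus $P_{u^q}$ is the area in the metric $u^{4/(n-2)}g$. An enclosure is
\emph{$u$-minimizing} if it minimizes $P_{u^q}$ among enclosures. We
identify such a set with its compact representative and denote the largest
one by $K[u]$; see Lemma~\ref{enclosures}. The boundary of $K[u]$ is the
outermost minimal area enclosure of $\partial O$. Let $h_K$ be the function
that vanishes on $K$, is $g$-harmonic outside $K$, and tends to $1$ at
infinity. The conformal flow \cite[eqs.~(13)--(16)]{Bray} is
$g_\tau=u_\tau^{4/(n-2)}g$, where
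\begin{equation}\label{flow}
 u_\tau=1-\int_0^\tau e^{-s}h_{K_s}\,ds,\qquad K_\tau=K[u_\tau].
\end{equation}
By a \emph{solution} we mean a family of continuous functions
$u_\tau:N\to[e^{-\tau},1]$, $\tau\geq0$, for which \eqref{flow} holds at
every point of $N$.

\begin{theorem}\label{unique}
For every admissible metric, \eqref{flow} has exactly one solution.
The functions $u_\tau$ remain the same if $K_\tau$ is only required to be
some $u_\tau$-minimizing enclosure.
\end{theorem}

Smooth competitors give the same infimum of $P_{u^q}$, since an enclosure
can be pushed off $\partial O$ and then smoothed. Hence the theorem applies
to the flows constructed in \cite{Bray,BL}, to which the existence
statement is due.

\begin{remark}
The map $u\mapsto K[u]$ is discontinuous, and the horizon does jump, for
instance when two components merge. Between jumps its stability operator
may degenerate. The theorem makes no assumption on the set of jump times or
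on strict stability.
\end{remark}

For the quantitative statement, recall the scheme of
\cite[Section~4]{Bray}. Given $0<\eps<1$, let $u^\eps_0=1$, let $K^\eps_0$
be any $1$-minimizing enclosure, and put
\begin{equation}\label{scheme}
 u^\eps_{k+1}=u^\eps_k-\eps(1-\eps)^k h_{K^\eps_k},\qquad
 K^\eps_{k+1}=K[u^\eps_{k+1}].
\end{equation}
In \cite{Bray} the initial horizon is outer-minimizing and $K^\eps_0=O$.
We set $K_\tau=O$ for $\tau<0$.

\begin{theorem}\label{stable}
Let $g$ be admissible, with flow $(u_\tau,K_\tau)$, and let $\tau_0>0$.
There are $C,\delta_0>0$, depending only on $(N,g,O)$ and $\tau_0$, with
the following properties.

\textup{(i)} Let $g'$ be admissible, with flow $(u'_\tau,K'_\tau)$. If
$\|g'-g\|_{C^2(N)}\leq\delta_0$ and $\rho=\|g'-g\|_{C^1(N)}$, then for
$0\leq\tau\leq\tau_0$,
\[
 \|u'_\tau-u_\tau\|_{W^{1,\infty}(N)}\leq C\rho,\qquad
 K_{\tau-C\rho}\subset K'_\tau\subset K_{\tau+C\rho}.
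\]

\textup{(ii)} If $\eps\leq\delta_0$ and $k\eps\leq\tau_0$, then
\[
 \|u^\eps_k-u_{k\eps}\|_{W^{1,\infty}(N)}\leq C\eps,\qquad
 K_{k\eps-C\eps}\subset K^\eps_k\subset K_{k\eps+C\eps}.
\]
\end{theorem}

The conformal flow was adapted to charged data by Khuri, Weinstein, and
Yamada \cite{KWY}, and coupled to the generalized Jang equation by Han and
Khuri \cite{HK}. Bi and Zhu \cite{BZ} use it in all dimensions; see also
\cite{OA}. We know of no earlier uniqueness theorem or convergence rate for
it. Our argument needs smooth horizons and does not cover $n\geq8$.

The proof shows that a perturbation of size $\delta$ is compensated by a
delay of order $\delta$ in time. We first replace $u_\tau$ by a smoother
weight for which $K_\tau$ is still minimizing. We then compare two
minimizers by calibration, after multiplying their weights by $1+\mu$ and
$1-\mu$ to give the error a sign. Opposite perturbations of this kind are
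used for weak inverse mean curvature flow by Chen and Lien
\cite[Section~3]{CL}, who build on the rescaling in
\cite[Theorem~2.2]{HI}. Finally, we apply a Gronwall argument against the
enclosed volume. This last step is akin to Bressan's uniqueness theorem for
discontinuous ordinary differential equations of bounded directional
variation \cite{Bressan}.

The conformal factor is shown to be $C^1$ in space in
\cite[Theorem~2]{Bray}. Theorem~\ref{stable}, applied to pullbacks of $g$,
improves this. Let $\vartheta(x)=\inf\{\tau\geq0:x\in K_\tau\}$ be the
arrival time of the horizon.

\begin{corollary}\label{regular}
For every $\tau>0$, the functions $\min\{\vartheta,\tau\}$ and
$\nabla u_\tau$ are locally Lipschitz in $N\setminus O$.
\end{corollary}

Example~\ref{schwarzschild} shows that $u_\tau$ need not be $C^2$ there.

\section{Minimizing enclosures and approximate flows}\label{prelim}

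From now on we use the time $t=1-e^{-\tau}$ and write $u_t,K_t$ for the
reparametrized objects. The first equation in \eqref{flow} becomes
\begin{equation}\label{integral}
 u_t=1-\int_0^t h_{K_s}\,ds.
\end{equation}
Fix $0<T<1$ and an admissible metric $g_0$. Let $\GG$ be the set of
admissible metrics $g$ with $\|g-g_0\|_{C^2(N)}\leq1/2$. Norms, balls, and
volumes $|E|$ refer to $g_0$. Perimeters, normals, and the functions $h_K$
refer to the metric $g\in\GG$ under consideration. Unless stated otherwise,
constants depend only on $(N,g_0,O,T)$.

Asymptotic flatness gives the isoperimetric inequality
$|E|^{(n-1)/n}\leq CP(E)$ for sets of finite volume, and with it the
Euclidean Sobolev inequality. We refer to \cite{Maggi} for sets of finite
perimeter, and in particular for
\begin{equation}\label{submodular}
 P_a(E\cup F)+P_a(E\cap F)\leq P_a(E)+P_a(F).
\end{equation}

\begin{lemma}\label{enclosures}
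There are a compact smooth domain $\Omega$ and constants $C_0,r_0>0$,
$\beta\in(0,1)$ with the following properties. Let $g\in\GG$ and let
$u:N\to[1-T,1]$ be continuous. Then $u$-minimizing enclosures exist, and
one of them contains all the others. Each has a compact representative
$K\subset\Omega$, and $\|h_K\|_{C^{0,\beta}(N)}\leq C_0$. If also
$[u]_{C^{0,\beta}}\leq C_0$, then
\begin{equation}\label{almost}
 P(K;B_r(x))\leq P(F;B_r(x))+Cr^{n-1+\beta}
\end{equation}
whenever $K\sd F\Subset B_r(x)$ and $r\leq r_0$.
\end{lemma}

\begin{proof}
Comparison with $O$ bounds the perimeter, and hence the volume, along a
minimizing sequence. The direct method gives a minimizer. For any minimizer
$E$, let $K$ be the support of the measure $\mathbf 1_E\,dV$. We claim that
\begin{equation}\label{density}
 |E\cap B_r(x)|\geq cr^n\qquad(x\in K,\ r\leq r_0).
\end{equation}
If $B_{r/2}(x)$ meets $O$, this follows from the smoothness of $O$.
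Otherwise put $V(s)=|E\cap B_s(x)|>0$. For almost every $s<r/2$, comparison
with $E\setminus B_s(x)$ and the isoperimetric inequality give
$V^{(n-1)/n}\leq C\,dV/ds$. Integration proves \eqref{density}. By the
Lebesgue density theorem, $|K\sd E|=0$.

By \eqref{density} and the volume bound, a bounded number of balls of radius
$2r_0$ cover $K$. The distance to $O$ therefore omits on $K$ some value in a
fixed interval $(0,R_0]$. The part of $K$ beyond that distance is empty,
since discarding it would lower the area. This gives $\Omega$. By
\eqref{submodular}, the union of two minimizers is a minimizer. A minimizer
of largest volume exists by compactness, and it contains all the others.

The H\"older bound for $h_K$ is De Giorgi's boundary estimate, which holds
when the complement of the domain satisfies the density condition
\eqref{density}; see \cite[Chapter~3, Section~14]{LU}.

For \eqref{almost}, comparison with $K\cup B_r(x)$ gives
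$P(K;B_r(x))\leq Cr^{n-1}$. Since $u^q$ oscillates by at most $Cr^\beta$ in
the ball, comparison with $F\cup O$ then gives
\[
 P(K;B_r(x))\leq P(F\cup O;B_r(x))+Cr^{n-1+\beta}.
\]
Finally,
$P(F\cup O)-P(F)\leq P(O)-P(F\cap O)\leq C|O\setminus F|\leq Cr^n$.
The middle inequality is the divergence theorem for an extension of the
unit normal of $\partial O$.
\end{proof}

We use the regularity theory for almost minimizers in the following form;
see \cite{Tamanini}, and \cite{Simmons} for variable coefficients.
\emph{Let $n\leq7$, let the metrics $g_j$ converge in $C^1_{\rm loc}$, and
let $K_j\subset\Omega$ satisfy \eqref{almost} for $g_j$ with fixed
constants. Then the boundaries $\partial K_j$ are $C^{1,\alpha}$
hypersurfaces, where $\alpha\in(0,1)$ depends only on $n$ and $\beta$. A
subsequence converges in $L^1$ to a compact $C^{1,\alpha}$ domain, and the
boundaries converge as $C^1$ graphs with uniformly bounded $C^{1,\alpha}$
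norms.} The restriction $n\leq7$ is needed only for such regularity
statements.

Let $\KK$ be the $L^1$ closure of the family of all $u$-minimizing
enclosures, where $g\in\GG$, $1-T\leq u\leq1$, and
$[u]_{C^{0,\beta}}\leq C_0$. With the distance $|K\sd K'|$, it is a compact
metric space of $C^{1,\alpha}$ domains. Their complements are connected.
Indeed, filling in a bounded component would lower the area of a minimizer,
and connectedness passes to $C^1$ limits.

A closed $C^1$ hypersurface is a graph in a smooth collar of a nearby smooth
hypersurface. Hence $\KK$ has a finite open cover $\{\UU_i\}$ with the
following property. For each $i$ there is a smooth compact domain $D_i$
with a collar $S_i\times(-2,2)$ of $S_i=\partial D_i$, in which
$D_i=\{(y,r):r\leq0\}$. Each $K\in\UU_i$ agrees with $D_i$ outside the
collar, while inside it
\begin{equation}\label{charts}
 K=\{(y,r):r\leq f_i(y)\},\qquad |f_i|\leq\tfrac18,\qquad
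 \|f_i\|_{C^{1,\alpha}(S_i)}\leq C.
\end{equation}
We call the $f_i$ the \emph{graph functions} of $K$. After decreasing
$\alpha$, they depend continuously on $K$ in $C^{1,\alpha}$.

Solutions and discrete approximations will be treated together.

\begin{definition}\label{epsflow}
Let $\eps\geq0$ and $g\in\GG$. An \emph{$\eps$-flow} for $g$ consists of a
nondecreasing family of compact enclosures $K_t$ and continuous functions
$u_t$, $0\leq t\leq T$, satisfying \eqref{integral}, such that each $K_t$
is $u_{\sigma(t)}$-minimizing for some $\sigma(t)\in[0,t]$ with
$t-\sigma(t)\leq\eps$.
\end{definition}

By \eqref{integral} and Lemma~\ref{enclosures}, we have
$[u_t]_{C^{0,\beta}}\leq C_0$. Thus all the sets $K_t$ belong to $\KK$.

The scheme \eqref{scheme} defines an $\eps$-flow. Put
$t_k=1-(1-\eps)^k$, so that $t_{k+1}-t_k=\eps(1-\eps)^k$, and let
$K_t=K^\eps_k$ and $\sigma(t)=t_k$ on $[t_k,t_{k+1})$. Only monotonicity
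needs checking. The weight $a=(u^\eps_{k+1})^q$ agrees with $(u^\eps_k)^q$
on $K^\eps_k$, so $P_a(K^\eps_k\cap K^\eps_{k+1})\geq P_a(K^\eps_k)$. By
\eqref{submodular}, the union of the two sets is $u^\eps_{k+1}$-minimizing.
Hence $K^\eps_k\subset K^\eps_{k+1}$.

For the flow constructed in \cite{Bray}, monotonicity and conservation of
area are proved there. They hold for every solution.

\begin{lemma}\label{selection}
Let $u_t:N\to[1-T,1]$, $0\leq t\leq T$, be continuous functions satisfying
\eqref{integral}, where each $K_t$ is $u_t$-minimizing. Then $K[u_t]$ is
nondecreasing and equals $K_t$ for almost every $t$. In particular,
$(u_t,K[u_t])$ is a $0$-flow.
\end{lemma}

\begin{proof}
The least area $A(t)=P_{u_t^q}(K_t)$ is Lipschitz in $t$, because
$\|u_t-u_s\|_\infty\leq|t-s|$. For almost every $t$, the quotients
$(u_s-u_t)/(s-t)$ tend to $-h_{K_t}$ on a countable dense subset of
$\Omega$ as $s\to t$. They are equicontinuous by Lemma~\ref{enclosures}, so
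the convergence is uniform on $\Omega$. Since $h_{K_t}=0$ on
$\partial K_t$,
\[
 A(s)\leq P_{u_s^q}(K_t)=A(t)+o(|s-t|).
\]
Thus $dA/dt=0$ almost everywhere, and $A$ is constant.

For $s<t$ we have $u_t\leq u_s$, and therefore
\[
 A\leq P_{u_t^q}(K[u_s])\leq P_{u_s^q}(K[u_s])=A.
\]
So $K[u_s]$ is $u_t$-minimizing and lies in $K[u_t]$. The equality for
$t=T$ also shows that, for almost every $t>s$, the function $h_{K_t}$
vanishes almost everywhere on $\partial K[u_s]$. As above, $K_t$ and
$K[u_s]$ belong to $\KK$. Since $h_{K_t}>0$ on the connected unbounded set
$N\setminus K_t$, it follows that $K[u_s]\subset K_t$.

Thus, for almost every $t$, we have $K[u_s]\subset K_t\subset K[u_t]$ for
all rational $s<t$. If such a $t>0$ is a continuity point of the monotone
function $|K[u_t]|$, then $K_t=K[u_t]$.
\end{proof}

\section{A comparison principle}\label{comparison}

The gradient of $h_K$ jumps across $\partial K$, so $h_K$ does not depend
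continuously on $K$ in $W^{1,\infty}$. We therefore continue it into $K$
with negative values. This raises the weight only in the region that the
horizon has already passed, and the horizon remains minimizing.

\begin{lemma}\label{extension}
To each $g\in\GG$ and $K\in\KK$ one can assign a function $\hh=\hh_{g,K}$,
depending continuously on $K$ in $C^1(N)$, such that
\begin{gather}
 \hh=h_K\ \text{ on }\overline{N\setminus K},\qquad
 \hh\leq0\ \text{ on }K,\qquad
 \|\hh\|_{C^{1,\alpha}(N)}\leq C,\label{signs}\\
 \hh^2+|\nabla\hh|^2\geq c>0\quad\text{on }
 \Omega\setminus\operatorname{int}K.\label{hopf}
\end{gather}
If all graph functions $f_i$ of $K$ and $f'_i$ of $K'$ have $C^{2,\alpha}$
norm at most $\Lambda$, then $\|\hh_{g,K}\|_{C^{1,1}}\leq C_\Lambda$ and,
for $g'\in\GG$,
\begin{equation}\label{dependence}
 \|\hh_{g,K}-\hh_{g',K'}\|_{C^1}
 \leq C_\Lambda\Bigl(\|g-g'\|_{C^1}+|K\sd K'|
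 +\sum_{i:\,K,K'\in\UU_i}\|f_i-f'_i\|_{C^{1,\alpha}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first work in one set $\UU_i$ and drop the index. Choose
$\zeta\in C_c^\infty(-1,1)$ with $0\leq\zeta\leq1$, $|d\zeta/dr|\leq2$, and
$\zeta=1$ near $0$. The map
\[
 \Phi(y,r)=(y,r+\zeta(r)f(y)),
\]
extended by the identity, is a $C^{1,\alpha}$ diffeomorphism of $N$ taking
$D$ to $K$. The function $v=h_K\circ\Phi$ vanishes on $D$ and solves
$\diver_{g_0}(Q\nabla v)=0$ outside $D$, where $Q$ is determined by
$\Phi^*g$. This coefficient is uniformly elliptic and bounded in
$C^{0,\alpha}$. The Schauder estimates \cite[Section~8.11]{GT} bound $v$ in
$C^{1,\alpha}(\overline{N\setminus D})$. Also $\|\nabla v\|_{L^2}\leq C$,
because $1-h_K$ is the capacitary potential of $K\subset\Omega$.

For a second pair $g'\in\GG$, $K'\in\UU_i$, put
$\delta=\|g-g'\|_{C^1}+\|f-f'\|_{C^{1,\alpha}}$. Then
$\|Q-Q'\|_{C^{0,\alpha}}\leq C\delta$ and
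\[
 \diver_{g_0}\bigl(Q\nabla(v-v')\bigr)
 =\diver_{g_0}\bigl((Q'-Q)\nabla v'\bigr).
\]
Testing with $v-v'$ and using the Sobolev inequality gives
$\|v-v'\|_{L^{2n/(n-2)}}\leq C\delta$. The interior and boundary estimates
on balls of fixed radius then give
\begin{equation}\label{flattened}
 \|v-v'\|_{C^{1,\alpha}(\overline{N\setminus D})}\leq C\delta.
\end{equation}

Let $\bar v=v$ outside $D$, let $\bar v(y,r)=-\zeta(r)v(y,-r)$ for
$-2<r\leq0$, and let $\bar v=0$ on the rest of $D$. Since $v=0$ on $S$, the
gradient of $\bar v$ is continuous across $S$. The function
$\hh^i=\bar v\circ\Phi^{-1}$ satisfies \eqref{signs}. By
\eqref{flattened}, it depends continuously on $K\in\UU_i$ in $C^1$.

If $f,f'$ are bounded in $C^{2,\alpha}$, then so are $v,v'$. Hence
$\bar v$ and $\hh^i$ are bounded in $C^{1,1}$, and
\[
 \|\bar v\circ\Phi^{-1}-\bar v'\circ(\Phi')^{-1}\|_{C^1}
 \leq C_\Lambda\bigl(\|\bar v-\bar v'\|_{C^1}
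 +\|\Phi^{-1}-(\Phi')^{-1}\|_{C^1}\bigr)\leq C_\Lambda\delta.
\]

Now take a Lipschitz partition of unity $\{\lambda_i\}$ on $\KK$ subordinate
to $\{\UU_i\}$, and put $\hh=\sum_i\lambda_i(K)\hh^i$. The properties
\eqref{signs} and the $C^{1,1}$ bound are preserved. If only one of $K,K'$
lies in $\UU_i$, then $\lambda_i(K)+\lambda_i(K')\leq C|K\sd K'|$. Together
with the preceding estimate, this proves \eqref{dependence}.

Suppose that \eqref{hopf} fails along a sequence $(g_j,K_j,x_j)$. After
passing to a subsequence, $K_j\to K$, $x_j\to x$, and both $g_j$ and
$\hh_{g_j,K_j}$ converge in $C^1_{\rm loc}$. The limit function $h$ is
nonnegative and harmonic for the limit metric on the connected set
$N\setminus K$. It does not vanish identically there, since
$1-h\in L^{2n/(n-2)}$. But $h(x)=0$, $\nabla h(x)=0$, and
$x\in\overline{N\setminus K}$. This contradicts the strong maximum
principle or the boundary point lemma, which is valid in $C^{1,\alpha}$
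domains \cite{AN}.
\end{proof}

For an $\eps$-flow, write
\[
 \hh_t=\hh_{g,K_t},\qquad w_t=1-\int_0^t\hh_s\,ds.
\]
The integrand is continuous in $C^1(N)$ except at countably many times,
because $K_s$ is monotone. Uniform bounds for the discrete horizons are also
obtained in \cite[Appendix~E]{Bray}.

\begin{lemma}\label{horizons}
In an $\eps$-flow, each $K_t$ is $w_{\sigma(t)}$-minimizing, and its
boundary satisfies
\begin{equation}\label{euler}
 H+q\,\partial_\nu\log w_{\sigma(t)}=0.
\end{equation}
Its graph functions have $C^{2,\alpha}$ norm at most $C$. Moreover,
$w_t\geq1-T$ and $\|\hh_t\|_{C^{1,1}}+\|w_t\|_{C^{1,1}}\leq C$.
\end{lemma}

\begin{proof}
Put $K=K_t$, $\sigma=\sigma(t)$, and $a=w_\sigma^q$. Since $K_s\subset K$
for $s\leq\sigma$, \eqref{signs} gives $w_\sigma\geq u_\sigma$ everywhere,
with equality on $\partial K$. For each enclosure $E$, therefore,
\[
 P_a(K)=P_{u_\sigma^q}(K)\leq P_{u_\sigma^q}(E)\leq P_a(E).
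\]
Likewise $w_t\geq u_t\geq1-T$, and $a$ is bounded in $C^{1,\alpha}$.

We check that the obstacle $O$ does not affect the Euler equation. If
$\sigma=0$, then $a=1$ and $\partial K$ is $C^{1,1}$ by the regularity
theorem for least area with a smooth obstacle \cite[Theorem~1.3]{HI}. Its
mean curvature is nonnegative, vanishes off $\partial O$, and equals
$H_{\partial O}\leq0$ almost everywhere on the contact set. So $H=0$.

Let $\sigma>0$ and suppose that $x\in\partial K\cap\partial O$. Then $x$
lies on $\partial K_s$ for all $s\leq\sigma$, with the same outer normal
$\nu$. By \eqref{hopf}, $\partial_\nu a(x)<0$. Let $\phi$ be the signed
$g$-distance to $\partial O$, positive outside $O$, plus $d(x,\cdot)^4$.
Using the metric $g$, put $X=\nabla\phi/|\nabla\phi|$. At $x$ we have
\[
 \diver(aX)=\partial_\nu a+aH_{\partial O}<0,
\]
so $\diver(aX)<0$ on a small ball $U$ about $x$. For small $\lambda>0$, let
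$G=K\cup(U\cap\{\phi<\lambda\})$. The set $G\setminus K$ is nonempty, open,
and relatively compact in $U$. For almost every such $\lambda$, the
divergence theorem gives
\[
 P_a(G)-P_a(K)\leq\int_{G\setminus K}\diver(aX)\,dV<0,
\]
a contradiction. Thus $\partial K$ misses $\partial O$.

In both cases \eqref{euler} holds weakly on all of $\partial K$. By
\eqref{charts}, it is a uniformly elliptic equation for each graph function
$f$. Difference quotients give $f\in W^{2,2}$, so that
\begin{equation}\label{graph}
 Q^{kl}(y,f,\nabla f)\nabla^2_{kl}f=Q^0(y,f,\nabla f).
\end{equation}
Here $Q^{kl}$ is a smooth expression in $\nabla f$ and $g$, and $Q^0$ is a
smooth expression in $\nabla f$, $g$, $\partial g$, and
$\partial\log w_\sigma$. The ambient quantities are evaluated at
$(y,f(y))$. All of these are bounded in $C^{0,\alpha}$, and Schauder theory
gives $\|f\|_{C^{2,\alpha}}\leq C$. The $C^{1,1}$ bounds now follow from
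Lemma~\ref{extension}.
\end{proof}

For the rest of this section and the next, consider two $\eps$-flows, for
metrics $g,g'\in\GG$. Primes refer to the second flow, and
$\rho=\|g-g'\|_{C^1}$.

\begin{proposition}\label{order}
There is $\kappa>0$ with the following property. For $t,s\in[0,T]$, put
$w=w_{\sigma(t)}$ and $w'=w'_{\sigma'(s)}$. If
\begin{equation}\label{gap}
 \|w-w'-\theta\hh'_s\|_{C^1}+\rho\leq\kappa\theta
\end{equation}
for some $0<\theta\leq1$, then $K_t\subset K'_s$.
\end{proposition}

\begin{proof}
Put $E=K_t$, $F=K'_s$, $G=E\cup F$, $a=w^q$, and $b=(w')^q$. In this proof
lengths, integrals, and divergences refer to $g'$, and constants are
independent of $\kappa$ and $\theta$. For an integrand $\Psi(x,\xi)$ that is
one-homogeneous in the covector $\xi$, write
\[
 [\Psi]=\int_{\partial^*G}\Psi(x,\nu_G)\ds
       -\int_{\partial F}\Psi(x,\nu_F)\ds,
\]
where $\nu_G,\nu_F$ are the outer unit conormals. Area in the metric $g$
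corresponds to the integrand
\[
 J(x,\xi)=\frac{dV_g}{dV_{g'}}\,|\xi|_g=|\xi|+R(x,\xi).
\]
On $\{|\xi|=1\}$, the $C^1$ norms of $R$ and $\partial_\xi R$ are at most
$C\rho\leq C\kappa\theta$.

By Lemma~\ref{horizons}, we may compare $E$ with $E\cap F$ for the weight
$a$, and $F$ with $G$ for the weight $b$. Using \eqref{submodular} in the
first comparison, we obtain
\begin{equation}\label{twosides}
 [aJ]\leq0\leq[b|\xi|].
\end{equation}
We have $a-b=m(w-w')$, where
$m=q\int_0^1(\lambda w+(1-\lambda)w')^{q-1}\,d\lambda$ satisfies $m\geq c$
and $\|m\|_{C^1}\leq C$. Hence \eqref{gap} gives
\[
 a-b=\theta m\hh'_s+e,\qquad \|e\|_{C^1}\leq C\kappa\theta.
\]
Let $\mu=C_1\kappa\theta$, with $C_1$ to be chosen and $\kappa\leq1/C_1$.
Then
\begin{gather*}
 (1+\mu)aJ-(1-\mu)b|\xi|=\theta m\hh'_s|\xi|+\Psi,\\
 \Psi=\bigl(\mu(a+b)+e\bigr)|\xi|+(1+\mu)aR.
\end{gather*}
At a unit covector $\xi$, the Hessian of $|\xi|$ is the identity on
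$\xi^\perp$, and the Hessian of any one-homogeneous function annihilates
$\xi$. Since $a+b\geq c$, a fixed large $C_1$ therefore makes $\Psi$
nonnegative and convex in $\xi$. The $C^1$ norm of $\partial_\xi\Psi$ on
$\{|\xi|=1\}$ is at most $C\kappa\theta$.

Let $h=(\hh'_s)_+$, which is the function $h_F$ for $g'$. We have
$\hh'_s=0$ on $\partial F$ and $\hh'_s=h$ on $\partial^*G$. Thus
\eqref{twosides} yields
\begin{equation}\label{balance}
 \theta\int_{\partial^*G}mh\ds+[\Psi]\leq0.
\end{equation}
We bound each term from below by a multiple of $|G\setminus F|$.

Take a chart \eqref{charts} for $F$, with graph function $f$. The covector
field $\nu=d(r-f)/|d(r-f)|$ extends $\nu_F$ to the collar and is bounded in
$C^1$. Let $\chi(r)$ be a fixed cutoff with values in $[0,1]$, compactly
supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put
$X=\chi\,\partial_\xi\Psi(x,\nu(x))$. By convexity, homogeneity, and
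nonnegativity, $\xi(X)\leq\Psi(x,\xi)$ for all $\xi$. Equality holds when
$x\in\partial F$ and $\xi=\nu_F$. Therefore
\begin{equation}\label{loss}
 [\Psi]\geq\int_{G\setminus F}\diver X\,dV
 \geq-C\kappa\theta|G\setminus F|.
\end{equation}

Next, fix a smooth field $Z_0$ with $\diver_{g_0}Z_0=1$ on $\Omega$. A
constant multiple $Z$ of $(dV_{g_0}/dV_{g'})Z_0$ satisfies $\diver Z\geq1$
and $|Z|\leq C_2$ on $\Omega$. The field
\[
 Y=h^2Z+\bigl(2C_2^2+\tfrac12\bigr)h\nabla h
\]
is Lipschitz on $\Omega$, vanishes on $F$, and satisfies $|Y|\leq Ch$. On
$\Omega\setminus F$ the function $h$ is harmonic, so \eqref{hopf} gives
\[
 \diver Y\geq h^2-2C_2h|\nabla h|
 +\bigl(2C_2^2+\tfrac12\bigr)|\nabla h|^2
 \geq\tfrac12\bigl(h^2+|\nabla h|^2\bigr)\geq c.
\]
Integrating over $G$, we find
\begin{equation}\label{gain}
 \int_{\partial^*G}h\ds\geq c|G\setminus F|.
\end{equation}
Inserting \eqref{loss} and \eqref{gain} in \eqref{balance} gives
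$(c-C\kappa)\theta|G\setminus F|\leq0$. For small $\kappa$, this forces
$|E\setminus F|=0$. Since $E$ and $F$ are compact $C^1$ domains,
$E\subset F$.
\end{proof}

\section{Uniqueness and stability}\label{stability}

Assume $\eps>0$. This is no restriction, since a $0$-flow is an $\eps$-flow
for every $\eps$. We measure the distance between the two flows by
\[
 \eta(t)=\eps+\rho+\int_0^t|K_s\sd K'_s|\,ds.
\]
The integrand need not be small, because the flows may make the same jump
at different times. The weights are nevertheless controlled by $\eta$.

\begin{lemma}\label{weights}
For $0\leq t\leq T$,
\[
 \|w_t-w'_t\|_{C^1}\leq\int_0^t\|\hh_s-\hh'_s\|_{C^1}\,ds\leq C\eta(t).
\]
\end{lemma}

\begin{proof}
Denote the integral by $I(t)$. The first inequality is immediate. Since
$w_t$ and $w'_t$ are Lipschitz in time with values in $C^1$, we also have
$\|w_{\sigma(t)}-w'_{\sigma'(t)}\|_{C^1}\leq I(t)+C\eps$.

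Suppose that $K_t,K'_t\in\UU_i$, and let $z=f_i-f'_i$. The coefficients in
\eqref{graph} are uniformly Lipschitz in $(f,\nabla f)$, because the metrics
are bounded in $C^2$ and the weights in $C^{1,1}$. Subtracting the two
equations and using the $C^2$ bound on $f'_i$ gives
\[
 |Q^{kl}(y,f_i,\nabla f_i)\nabla^2_{kl}z|
 \leq C\bigl(\|z\|_{C^1}+I(t)+\eps+\rho\bigr).
\]
The $W^{2,p}$ estimate \cite[Theorem~9.11]{GT} on the closed manifold $S_i$,
with $p$ large, bounds $\|z\|_{C^{1,\alpha}}$ by a multiple of the right
side. We absorb $\|z\|_{C^1}$ using the interpolation inequality
$\|z\|_{C^1}\leq\lambda\|z\|_{C^{1,\alpha}}+C_\lambda\|z\|_{L^1}$ with
$\lambda$ small. Since $\|z\|_{L^1}\leq C|K_t\sd K'_t|$, estimate
\eqref{dependence} gives
\[
 \|\hh_t-\hh'_t\|_{C^1}\leq C\bigl(|K_t\sd K'_t|+I(t)+\eps+\rho\bigr).
\]
Integration and Gronwall's inequality complete the proof.
\end{proof}

To apply Proposition~\ref{order}, we need an interval on most of which the
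second horizon is close to its final position. The bound on the enclosed
volume provides one, with length comparable to $\eta(t)$.

\begin{lemma}\label{delay}
There is a constant $L$ such that, whenever $t+L\eta(t)\leq T$,
\[
 K_t\subset K'_{t+L\eta(t)},\qquad K'_t\subset K_{t+L\eta(t)}.
\]
\end{lemma}

\begin{proof}
Interpolate between $L^1$ and $C^{2,\alpha}$ in \eqref{dependence}. This
gives a nondecreasing modulus of continuity $\omega$, the same for all
flows, such that
\[
 \|\hh'_r-\hh'_s\|_{C^1}\leq\omega(|K'_r\sd K'_s|)
 \qquad(r,s\in[0,T]).
\]
Let $M>1$ and $\ell\in\mathbb N$ be chosen below. Put $L=M^\ell$ and
$\theta_j=M^j\eta(t)$ for $0\leq j\leq\ell$. The sets $K'_{t+\theta_j}$ are
nested in $\Omega$, so for some $j\geq1$,
\[
 |K'_{t+\theta_j}\setminus K'_{t+\theta_{j-1}}|\leq|\Omega|/\ell.
\]
Set $\theta=\theta_j$ and $s=t+\theta$. Then
$\eps+\rho\leq\eta(t)\leq\theta/M$, and
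\[
 w_{\sigma(t)}-w'_{\sigma'(s)}-\theta\hh'_s
 =(w_{\sigma(t)}-w_t)+(w_t-w'_t)+(w'_s-w'_{\sigma'(s)})
 +\int_t^s(\hh'_r-\hh'_s)\,dr.
\]
By Lemma~\ref{weights}, the first three terms have $C^1$ norm at most
$C\eta(t)$. The integral over $[t,t+\theta/M]$ has norm at most
$C\theta/M$, and the rest has norm at most $\theta\,\omega(|\Omega|/\ell)$.
The left side of \eqref{gap} is therefore at most
\[
 \theta\bigl(C/M+\omega(|\Omega|/\ell)\bigr).
\]
Choose $M$ and $\ell$ so that the expression in parentheses is at most
$\kappa$. Proposition~\ref{order} gives
$K_t\subset K'_s\subset K'_{t+L\eta(t)}$. Exchanging the flows gives the
other inclusion.
\end{proof}

\begin{proposition}\label{estimate}
Put $\delta=\eps+\rho$. For $0\leq t\leq T$,
\begin{equation}\label{factorestimate}
 \|u_t-u'_t\|_{W^{1,\infty}(N)}\leq C\delta.
\end{equation}
If $t+C\delta\leq T$, then
\begin{equation}\label{setestimate}
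 K_t\subset K'_{t+C\delta},\qquad K'_t\subset K_{t+C\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W(t)=|K_t|+|K'_t|$ for $t\leq T$. For $t>T$, set $W(t)=3|\Omega|$ and
$\eta(t)=\eta(T)$. Both functions are nondecreasing, and
\begin{equation}\label{advanced}
 \frac{d\eta}{dt}\leq W\bigl(t+L\eta(t)\bigr)-W(t)
 \quad\text{for almost every }t\geq0.
\end{equation}
Indeed, if $t+L\eta(t)\leq T$, then Lemma~\ref{delay} gives
$K_t\setminus K'_t\subset K'_{t+L\eta(t)}\setminus K'_t$, and likewise with
the flows exchanged. If $t\leq T<t+L\eta(t)$, the right side of
\eqref{advanced} is at least $|\Omega|$. If $t>T$, the left side is zero.

Define $s_0=0$ and $s_{k+1}=s_k+L\eta(s_k)$. Since $\eta\geq\delta>0$, we
have $s_k\to\infty$. For $t\in[s_k,s_{k+1}]$, monotonicity gives
$t+L\eta(t)\leq s_{k+2}$. Integrating \eqref{advanced} over this interval,
we obtain
\[
 \eta(s_{k+1})\leq\eta(s_k)\Bigl(1+L\bigl(W(s_{k+2})-W(s_k)\bigr)\Bigr).
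\]
The increments $W(s_{k+2})-W(s_k)$ sum to at most $6|\Omega|$. Hence
\[
 \eta(T)\leq e^{6L|\Omega|}\delta,
\]
and Lemma~\ref{delay} gives \eqref{setestimate}.

Since $h_{K_s}=(\hh_s)_+$, Lemma~\ref{weights} gives
$\|u_t-u'_t\|_\infty\leq C\delta$. For almost every $x$,
\begin{equation}\label{gradient}
 \nabla u_t(x)=-\int_0^t\mathbf 1_{N\setminus K_s}(x)\,\nabla\hh_s(x)\,ds.
\end{equation}
By \eqref{setestimate}, the set of $s\in[0,T]$ with $x\in K_s\sd K'_s$ has
measure at most $C\delta$. Subtracting the formulas \eqref{gradient} for the
two flows and using Lemma~\ref{weights} again proves
\eqref{factorestimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Take $g_0=g$ and fix $T<1$. Consider two families satisfying
\eqref{integral} on $[0,T]$, with arbitrary choices of minimizing
enclosures. By Lemma~\ref{selection}, both define $0$-flows.
Proposition~\ref{estimate} applies with $\rho=0$ and every $\eps>0$. Thus
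$u_t=u'_t$, and consequently $K[u_t]=K[u'_t]$.

For existence, take the $\eps_j$-flows $(u^j_t,K^j_t)$ given by
\eqref{scheme}, with $\eps_j\to0$. Since $\KK$ is compact, along a
subsequence $K^j_t$ converges for all rational $t$. By monotonicity it then
converges for all but countably many $t$, and a further subsequence
converges to some $K_t\in\KK$ for every $t\in[0,T]$. Define $u_t$ by
\eqref{integral}. Lemma~\ref{extension} and dominated convergence give
$u^j_{\sigma_j(t)}\to u_t$ uniformly on $N$. By lower semicontinuity, $K_t$
is $u_t$-minimizing. Lemma~\ref{selection} shows that $(u_t,K[u_t])$ is a
solution on $[0,T]$. By uniqueness, these solutions agree as $T\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Take $g_0=g$ and $T=1-e^{-\tau_0-1}$. The change of time is bi-Lipschitz on
$[0,T]$, and for small $\delta_0$ all the shifted times are less than $T$.
Part (i) is Proposition~\ref{estimate} with $\eps=\rho$; when $\rho=0$ it
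is Theorem~\ref{unique}. For (ii), apply the proposition to the solution and
to the $\eps$-flow given by \eqref{scheme}. It remains to note that
\[
 |t_k-(1-e^{-k\eps})|\leq k\eps^2\leq\tau_0\eps
\]
and that $u_t$ is Lipschitz in time with values in $W^{1,\infty}(N)$.
\end{proof}

\section{Arrival times and optimal regularity}

\begin{proof}[Proof of Corollary~\ref{regular}]
Fix $\tau>0$ and a coordinate ball disjoint from $O$. Let $\chi$ be a smooth
cutoff supported in this ball and equal to $1$ near its center. For $x,z$
close to the center, $\varphi=\mathrm{id}+\chi\cdot(z-x)$ is a
diffeomorphism of $N$ with $\varphi(x)=z$. The metric $g'=\varphi^*g$ is
admissible, and $\|g'-g\|_{C^2}\leq C|z-x|$.

In the original time variable, the flow of $g'$ has the sets
$K'_s=\varphi^{-1}(K_s)$. If $z\in K_s$ with $s\leq\tau$, then $x\in K'_s$,
so Theorem~\ref{stable}(i) gives $x\in K_{s+C|z-x|}$. Exchanging $x$ and
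$z$ shows that $\min\{\vartheta,\tau\}$ is locally Lipschitz.

Return to the time $t=1-e^{-\tau}$ and put
$\psi=1-\exp(-\min\{\vartheta,\tau\})$. Formula \eqref{gradient} becomes
\[
 \nabla u_t(x)=-\int_0^{\psi(x)}\nabla\hh_s(x)\,ds.
\]
The integrand is bounded and uniformly Lipschitz in $x$ by
Lemma~\ref{horizons}, and $\psi$ is locally Lipschitz in $N\setminus O$.
Hence so is $\nabla u_t$.
\end{proof}

The order $\eps$ for the conformal factors in Theorem~\ref{stable}(ii)
cannot be improved, since their limits at infinity are $(1-\eps)^k$ and
$e^{-k\eps}$. The regularity in Corollary~\ref{regular} is optimal already
for the Schwarzschild metric.

\begin{example}\label{schwarzschild}
Let $N=\mathbb R^3$, $O=\{r\leq1\}$, and
$g=(1+1/r)^4g_{\rm Eucl}$ for $r\geq1$. The solution of \eqref{flow} is
given by $K_\tau=\{r\leq e^{2\tau}\}$ and $u_\tau=U_\tau/(1+1/r)$ for
$r\geq1$, where
\[
 U_\tau(r)=
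 \begin{cases}
 2r^{-1/2},&1\leq r\leq e^{2\tau},\\
 e^{-\tau}+e^\tau/r,&r\geq e^{2\tau}.
 \end{cases}
\]
For $\tau>0$, the function $u_\tau$ is not $C^2$ across $\partial K_\tau$.
\end{example}

\begin{proof}
The derivative $\partial_\tau U_\tau$ vanishes on $K_\tau\setminus O$.
Outside $K_\tau$ it equals the Euclidean harmonic function
$-e^{-\tau}+e^\tau/r$. Dividing by $1+1/r$ gives a $g$-harmonic function,
so $\partial_\tau u_\tau=-e^{-\tau}h_{K_\tau}$.

We have $r^2U_\tau^4\geq16$, with equality exactly for
$1\leq r\leq e^{2\tau}$. Radial projection to the unit sphere shows that
every enclosure has area at least $64\pi$, and that $K_\tau$ is the largest
enclosure attaining this value. Thus \eqref{flow} holds, and this is the
only solution by Theorem~\ref{unique}. At $r=e^{2\tau}$, the one-sided
second derivatives of $U_\tau$ are $\frac32e^{-5\tau}$ and $2e^{-5\tau}$.
\end{proof}

\end{document}
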